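\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[High moments and thin families]{High moments and thin families for the $\ell$-torsion in class groups of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta>0$ and let $\ell$ be a sufficiently large integer. We prove that $\#\Cl_K[\ell]\le D_K^{1/2-(1-\eta)/\ell}$ for all but $O(X^\eta)$ quadratic fields $K$ of absolute discriminant $D_K\le X$. The saving is almost twice that of the Ellenberg--Venkatesh bound. As a consequence, we improve the known bounds for the $k$-th moment of $\#\Cl_K[\ell]$ by a factor $X^{1/2-\eta}$ for every $k\ge\ell$, and we obtain the saving $(1-\eta)/\ell$ on average over families of size $X^\rho$, for any fixed $\rho>0$. We also give a moment bound that holds for all $\ell$. The main new tool is a determinant formed from the same split primes in many fields at once.
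\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the moments of $\#\Cl_K[\ell]$, the size of the $\ell$-torsion subgroup of the class group of a real or imaginary quadratic field $K$. Throughout, $\ell\ge2$ is an integer, $X\ge2$, and $D_K$ is the absolute value of the discriminant of $K$. Implied constants may depend on $\ell$ and on the parameters $k,s,\delta,\eps,\eta$, but not on $X$ or $K$.

Frei and Widmer \cite[Theorem 1.1]{FW} proved that, for all real $k\ge0$ and $\eps>0$,
\begin{equation}\label{eq:FW}
\sum_{D_K\le X}\#\Cl_K[\ell]^k\ll X^{\frac k2+1-\min\left\{1,\frac{k}{\ell+2}\right\}+\eps}.
\end{equation}
Our first theorem strengthens this as follows.

\begin{theorem}\label{thm:moments}
Let $0<\eta<1$, and let $\ell$ be sufficiently large in terms of $\eta$. Then, for all real $k\ge0$ and $\eps>0$,
\[
\sum_{D_K\le X}\#\Cl_K[\ell]^k\ll X^{\frac k2+1-\frac{3k}{2\ell+2}+\eps}+X^{\frac k2-\frac{k}{2\ell}+\eta},
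\]
where $K$ runs over all quadratic fields with $D_K\le X$. If $k\ge\ell$, the first term may be omitted.
\end{theorem}

Thus for $k\ge\ell$ the whole sum exceeds the Ellenberg--Venkatesh bound for a single one of its terms by no more than a factor $X^\eta$. In the same range, the results recalled below lose a factor $X^{1/2+1/(2\ell)}$.

\subsection{Background}
It is conjectured that $\#\Cl_K[\ell]\ll D_K^\eps$, while the class number formula gives
\begin{equation}\label{eq:trivial}
\#\Cl_K[\ell]\ll D_K^{\frac12+\eps}.
\end{equation}
Building on an observation of Michel and Soundararajan, Ellenberg and Venkatesh \cite{EV} used small split primes to show that GRH implies
\begin{equation}\label{eq:EV}
\#\Cl_K[\ell]\ll D_K^{\frac12-\frac1{2\ell}+\eps}.
\end{equation}
Frei, Sofos and Widmer \cite[Corollary 1.4]{FSW} have deduced \eqref{eq:EV} from the recently established quasi-Riemann hypothesis, so GRH is no longer needed. We use \eqref{eq:EV} only in Theorem \ref{thm:moments}, and there only for $O(X^\eta)$ of the fields. Without it, that theorem holds for the sum over the remaining fields, and all our other results are unaffected.

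Koymans and Thorner \cite{KT} replaced $\ell+2$ by $\ell+1$ in \eqref{eq:FW}. For imaginary quadratic fields, primes $\ell\ge5$ and $k\ge1$, an earlier theorem of Heath-Brown and Pierce \cite[Theorem 1.5]{HBP} gives the stronger bound
\begin{equation}\label{eq:HBP}
X^{\frac k2+1-\min\left\{1,\ \frac{k+\ell-1}{2\ell},\ \frac{3k}{2\ell+2}\right\}+\eps}.
\end{equation}
Chan and Koymans \cite[Theorem 1.2]{CK} extended the case $k=1$ to real quadratic fields. For $k\ge\ell$, the best bound obtained by combining these results with \eqref{eq:EV} is $X^{\frac k2-\frac k{2\ell}+\frac12+\frac1{2\ell}+\eps}$. The reason is that none of them excludes the existence of about $X^{1/2}$ fields for which \eqref{eq:EV} is sharp.

\subsection{Further main results}
The next theorem excludes this, and it is the main input for Theorem \ref{thm:moments}.

\begin{theorem}\label{thm:except}
Let $0<\eta<1$, and let $\ell$ be sufficiently large in terms of $\eta$. Then all but $O(X^\eta)$ quadratic fields with $D_K\le X$ satisfy
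\[
\#\Cl_K[\ell]\le D_K^{\frac12-\frac{1-\eta}{\ell}}.
\]
\end{theorem}

For a set $S$ of quadratic fields, put $S(X)=\{K\in S: D_K\le X\}$. If $\#S(X)\ll X^\rho$, then \cite[Theorem 1.4]{FW} gives, under GRH, an average saving of $\rho/(\ell+2)$ over \eqref{eq:trivial}. This is weaker than \eqref{eq:EV} when $\rho\le1/2$. For large $\ell$, Theorem \ref{thm:except} removes the factor $\rho$.

\begin{corollary}\label{cor:thin}
Let $0<\eta<1$, and let $\ell$ be sufficiently large in terms of $\eta$. For every set $S$ of quadratic fields and every $k\ge0$,
\[
\sum_{K\in S(X)}\#\Cl_K[\ell]^k\ll \#S(X)\,X^{\frac k2-\frac{(1-\eta)k}{\ell}}+X^{\frac k2+\eta}.
\]
If $\#S(X)\ll_S X^\rho$ with $\rho>0$, and $\ell$ is sufficiently large in terms of $\eta$ and $\rho$, then
\[
\sum_{K\in S(X)}\#\Cl_K[\ell]\ll_{S,\rho} X^{\rho+\frac12-\frac{1-\eta}{\ell}}.
\]
\end{corollary}

For example, this applies with $\rho=1/\deg g$ to the fields $\Q(\sqrt{g(n)})$, where $g\in\Z[x]$ is non-constant and $n$ runs over the integers with $g(n)\ne1$ squarefree.

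\subsection{A result for all $\ell$}
The elementary part of our argument needs no lower bound on $\ell$.

\begin{theorem}\label{thm:all}
For every $\ell\ge2$ and all real $k\ge0$ and $\eps>0$,
\[
\sum_{D_K\le X}\#\Cl_K[\ell]^k\ll X^{\frac k2+1-\min\left\{1,\ \frac{3k+2\ell-2}{4\ell+2},\ \frac{3k}{2\ell+2}\right\}+\eps}.
\]
In particular, \eqref{eq:FW} holds with $\frac32\cdot\frac{k}{\ell+2}$ in place of $\frac k{\ell+2}$.
\end{theorem}

This is stronger than \eqref{eq:HBP} for $\frac{\ell^2-1}{2\ell-1}<k<\ell+1$. The two counting arguments behind it come from \cite{Sou} and \cite{HBP}. The gain arises because we apply the second of them to distinct primes only, which removes the diagonal term of \cite[Proposition 2.4]{HBP}.

\subsection{The method and its limits}
If $\#\Cl_K[\ell]\ge X^{1/2-\delta}$, then the $\ell$-th powers of the prime ideals of $K$ lie in at most about $X^\delta$ classes. Hence some binary quadratic form attached to $K$ represents $p_0^\ell,\ldots,p_s^\ell$ for many primes $p_j$ of size about $X^\delta$. The proof of \eqref{eq:EV} amounts to showing, with a $2\times2$ determinant, that this is impossible when the $p_j^\ell$ are below $X^{1/2}$.

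We use the pigeonhole principle to find many fields that share the same primes, and we form one determinant from $r$ of these fields. It vanishes as long as the $p_j^\ell$ are somewhat below $X^{r/(r+1)}$. This confines certain integer points attached to the fields to a variety whose dimension is bounded independently of $s$. On the other hand, an irreducible subvariety through two of these points has degree at least $s/2$. The determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in the form given by Broberg \cite{Bro}, then shows that there are few points. The induction on dimension in this last step is of the kind used by Ellenberg, Lawrence and Venkatesh \cite{ELV}. Other applications of the determinant method to class groups of quadratic fields appear in \cite{CK} and \cite{Diao}.

One would like Theorem \ref{thm:except} with an arbitrarily large constant in place of $1-\eta$, as a step towards the conjecture. We do not prove this, since our determinant gives no information once $p_j^\ell\ge X$. We also do not improve the first moment over all quadratic fields. The lower bound for $\ell$ in Theorems \ref{thm:moments} and \ref{thm:except} is effective but very large.

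\subsection{Plan of the paper}
In \S\ref{sec:key} we define aligned tuples of primes and show that large torsion produces them. In \S\ref{sec:frame} we reduce moment bounds to counting the fields in which a given tuple is aligned. That count is carried out in \S\ref{sec:count}, which is the core of the paper. In \S\ref{sec:large} we bound the number of fields with large torsion, and \S\ref{sec:proofs} contains the proofs of the results stated above.

\section{A key lemma on aligned primes}\label{sec:key}

We regard quadratic fields as subfields of $\C$ and write $\alpha\mapsto\alpha'$ for the non-trivial automorphism. Let $s\ge1$, let $\bp=(p_0,\ldots,p_s)$ be a tuple of distinct odd primes, and put $q_j=p_j^\ell$.

We say that $\bp$ is \emph{aligned} in $K$ if each $p_j$ splits, and there are prime ideals $\p_j\mid p_j$ and elements $\alpha_0=q_0,\alpha_1,\ldots,\alpha_s$ of $\OK$ such that
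\begin{equation}\label{eq:aligned}
\alpha_j\OK=(\p_0'\p_j)^\ell,\qquad \alpha_j\alpha_j'=q_0q_j,\qquad \tfrac12\le|t_j|\le2,
\quad\text{where } t_j=\frac{\alpha_j}{\sqrt{q_0q_j}}.
\end{equation}
Then $t_0=1$ and $\alpha_j'=\sqrt{q_0q_j}\,t_j^{-1}$. Whenever $\bp$ is aligned in $K$, we fix one choice of these data and put
\[
\bt_K=(t_1,\ldots,t_s)\in(\C^*)^s.
\]

\begin{lemma}\label{lem:generate}
If $\bp$ is aligned in $K$ and $c_1,\ldots,c_s\in\Z$ are not all zero, then $K=\Q(t_1^{2c_1}\cdots t_s^{2c_s})$.
\end{lemma}

\begin{proof}
Since $t_j^2=\alpha_j/\alpha_j'$, the product lies in $K$. For $j\ge1$, its valuations at $\p_j$ and $\p_j'$ are $\ell c_j$ and $-\ell c_j$. These differ for some $j$, so the product is irrational.
\end{proof}

The next lemma is a version of the box principle used in \cite[Lemma 2.3]{EV} and \cite[Proposition 2.1]{FW}.

\begin{lemma}\label{lem:key}
The odd primes that split in $K$ can be partitioned into $O(D_K^{1/2+\eps}/\#\Cl_K[\ell])$ sets, in such a way that every tuple of distinct primes from one set is aligned in $K$.
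\end{lemma}

\begin{proof}
Choose a prime ideal $\p$ above each of these primes $p$, and sort the primes by the ideal class of $\p^\ell$. At most $\#\Cl_K/\#\Cl_K[\ell]$ classes occur. Fix an ideal $\mathfrak a$ in each of them, and write $\p^\ell=\gamma_p\mathfrak a$ with $\gamma_p\in K^*$.

If $K$ is imaginary, put $R_K=1$. If $K$ is real, let $R_K\gg1$ be its regulator, and multiply $\gamma_p$ by a unit so that $0\le\log|\gamma_p/\gamma_p'|<2R_K$. In the real case we subdivide each set into $O(R_K)$ parts, according to the integer part of $\log|\gamma_p/\gamma_p'|$ and the sign of $\gamma_p\gamma_p'$. Since $\#\Cl_K\cdot R_K\ll D_K^{1/2+\eps}$, the number of sets is as claimed.

For distinct $p_0,\ldots,p_s$ in one set, put $\alpha_j=q_0\gamma_{p_j}/\gamma_{p_0}$. This element generates $(\p_0'\p_j)^\ell$ and has positive norm. Moreover $|t_j|^2=|\alpha_j/\alpha_j'|$ lies between $\exp(-1)$ and $\exp(1)$. So \eqref{eq:aligned} holds.
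\end{proof}

\section{Framework}\label{sec:frame}

Let $S_X$ be the set of quadratic fields with $X\le D_K<2X$. For $0\le\delta\le1/2$, put
\begin{align*}
\B(X;\delta)&=\{K\in S_X:\#\Cl_K[\ell]\ge X^{1/2-\delta}\},\\
A_s(P;X)&=\max_{\bp}\ \#\{K\in S_X:\bp\text{ is aligned in }K\}.
\end{align*}
The maximum is over all tuples of $s+1$ distinct odd primes not exceeding $P$, and is $0$ if there are none.

We need the following known supply of split primes. It is the quadratic case of \cite[Theorem 5.3]{FW}, which is taken from \cite{PTW}.

\begin{lemma}\label{lem:split}
For $\delta,\eps>0$ there is $c>0$ such that, in all but $O(X^\eps)$ fields $K\in S_X$, at least $cX^\delta/\log X$ primes $p\le X^\delta$ split.
\end{lemma}

\begin{proposition}\label{prop:reduce}
For $s\ge1$, $0\le\delta\le1/2$ and $\eps>0$, we have
\[
\#\B(X;\delta)\ll X^\eps+X^{s(\delta+\eps)}A_s(X^{\delta+\eps};X).
\]
\end{proposition}

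\begin{proof}
We may assume that $X$ is large. Put $P=X^{\delta+\eps}$. After discarding $O(X^\eps)$ fields, we may assume by Lemma \ref{lem:split} that each $K\in\B(X;\delta)$ has $\gg P/\log X$ odd split primes up to $P$.

Lemma \ref{lem:key} distributes these primes among $O(X^{\delta+\eps/2})$ sets. The sets that receive fewer than $2s+2$ of them account for less than half of the total. A set that receives $a\ge2s+2$ of them yields at least $(a/2)^{s+1}$ aligned tuples. By H\"older's inequality, the number of tuples of $s+1$ primes up to $P$ that are aligned in $K$ is therefore
\[
\gg (P/\log X)^{s+1}X^{-s(\delta+\eps/2)}\gg P^{s+1}X^{-s(\delta+\eps)}.
\]
There are at most $P^{s+1}$ tuples, and each is aligned in at most $A_s(P;X)$ fields of $S_X$. Summing over $K$ gives the result.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $0\le\delta_0<1/2$, and suppose that $\#\Cl_K[\ell]\ll D_K^{1/2-\delta_0+\eps}$ for all quadratic fields $K$ and all $\eps>0$. Let $f$ be a bounded function on $[\delta_0,1/2]$ such that $\#\B(X;\delta)\ll X^{f(\delta)+\eps}$ for each $\delta$ and each $\eps>0$. Then, for $k\ge0$ and $\eps>0$,
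\[
\sum_{K\in S_X}\#\Cl_K[\ell]^k\ll X^{\frac k2+\theta+\eps},\qquad\text{where }\theta=\sup_{\delta_0\le\delta\le1/2}\big(f(\delta)-k\delta\big).
\]
\end{lemma}

\begin{proof}
Choose $\delta_0<\delta_1<\cdots<\delta_N=1/2$ with gaps at most $\eps$. Since $\B(X;1/2)=S_X$, each $K\in S_X$ has a least index $i$ with $K\in\B(X;\delta_i)$, and then $\#\Cl_K[\ell]\ll X^{1/2-\delta_i+\eps}$. The fields of index $i$ thus contribute $O(X^{k/2+f(\delta_i)-k\delta_i+(k+1)\eps})$. It remains to sum over $i$ and rename $\eps$.
\end{proof}

\section{Counting fields with given aligned primes}\label{sec:count}

The main aim of this section is the following estimate.

\begin{proposition}\label{prop:main}
For each $0<\eta<1$ there is an integer $s=s(\eta)$, independent of $\ell$, such that
\[
A_s(P;X)\ll_\eta X^\eta\qquad\text{whenever } P^\ell\le X^{1-\eta}.
\]
\end{proposition}

\subsection{Two or three primes}
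We first treat $s=1$ and $s=2$, following \cite[\S3 and \S4.1]{HBP} and \cite{Sou}. We give the proof because we need real fields as well.

\begin{lemma}\label{lem:small}
For $P\le X$ and $\eps>0$, we have
\[
A_1(P;X)\ll X^\eps\big(X^{1/2}+P^\ell X^{-1/2}\big)\qquad\text{and}\qquad A_2(P;X)\ll P^{2\ell}X^{-1+\eps}.
\]
\end{lemma}

\begin{proof}
Let $\bp$ be aligned in a field $K\in S_X$ of discriminant $\Delta$. For $j\ge1$, write $2\alpha_j=x_j+y_j\sqrt\Delta$ with $x_j,y_j\in\Z$. By \eqref{eq:aligned},
\begin{equation}\label{eq:norm}
x_j^2-\Delta y_j^2=4q_0q_j,\qquad |y_j|\le3\sqrt{q_0q_j/X}.
\end{equation}
If $p_0$ or $p_j$ divided $y_j$, it would divide $x_j$ and hence $\alpha_j$, contrary to \eqref{eq:aligned}. So $y_j$ is coprime to $p_0p_j$. In particular $y_j\ne0$, and $(x_1,y_1)$ determines $K$.

Put $N=\sqrt{q_0q_1}\le P^\ell$. There are $O(NX^{-1/2})$ choices for $y_1$. For each of them, \eqref{eq:norm} places $x_1$ in $O(X^\eps)$ residue classes modulo $y_1^2$ and gives $\big||x_1|-2N\big|\le Xy_1^2/N$. This leaves $O(X^\eps(1+X/N))$ choices for $x_1$, and the first bound follows.

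If $s=2$, there are $O(P^{2\ell}/X)$ choices for $(y_1,y_2)$. Eliminating $\Delta$ from \eqref{eq:norm} gives
\[
(x_1y_2-x_2y_1)(x_1y_2+x_2y_1)=4q_0(q_1y_2^2-q_2y_1^2).
\]
The right-hand side is non-zero, because $p_1\nmid q_2y_1$. The divisor bound now leaves $O(X^\eps)$ choices for $x_1$.
\end{proof}

\subsection{A determinant formed from several fields}
An aligned tuple gives rise to Laurent polynomials that have very small extreme coefficients and yet take integer values, after scaling, at all the $t_j$.

\begin{lemma}\label{lem:laurent}
Let $\bp$ be aligned in $K$. There are $g_m\in\C[T,T^{-1}]$ for $m\in\Z$, with $g_0=1$, such that:
\begin{enumerate}
\item[(i)] $g_m$ is a linear combination of the $T^i$ with $|i|\le|m|$ and $i\equiv m\bmod 2$;
\item[(ii)] $q_j^{|m|/2}g_m(t_j)\in\Z$ for $0\le j\le s$;
\item[(iii)] for $m\ge1$, the $2\times2$ matrix of the coefficients of $T^m$ and $T^{-m}$ in $g_m$ and $g_{-m}$ has determinant of absolute value $D_K^{1/2-m}$.
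\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be a $\Z$-basis of the ideal $(\p_0')^\ell$, which has norm $q_0$. The linear forms
\[
L=\frac{\omega_1u+\omega_2v}{\sqrt{q_0}},\qquad L'=\frac{\omega_1'u+\omega_2'v}{\sqrt{q_0}}
\]
have determinant of absolute value $D_K^{1/2}$, and $Q=LL'$ lies in $\Z[u,v]$. Each $\alpha_j$ belongs to $(\p_0')^\ell$, and its coordinate vector $\mathbf v_j\in\Z^2$ satisfies
\begin{equation}\label{eq:values}
L(\mathbf v_j)=\sqrt{q_j}\,t_j,\qquad L'(\mathbf v_j)=\sqrt{q_j}\,t_j^{-1}.
\end{equation}
Thus $Q$ takes the coprime values $q_0$ and $q_1$, so it is primitive.

Let $V_m$ be the lattice of forms of degree $m$ in $\Z[u,v]$, with $V_{-1}=0$. For $m\ge1$, the group $V_m/QV_{m-2}$ is torsion-free by Gauss's lemma, and hence free of rank $2$. Choose $F_m,F_{-m}\in V_m$ whose images are a basis of it. Write $F_{\pm m}$ as a form in $L,L'$, and let $g_{\pm m}$ be the result of substituting $T,T^{-1}$ for $L,L'$. Then (i) is clear. By \eqref{eq:values} we have $q_j^{m/2}g_{\pm m}(t_j)=F_{\pm m}(\mathbf v_j)$, which gives (ii).

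The $m$-th symmetric power of a $2\times2$ matrix $A$ has determinant $(\det A)^{m(m+1)/2}$. So the matrix that expresses any $\Z$-basis of $V_m$ in terms of the monomials $L^i(L')^{m-i}$ has determinant of absolute value $D_K^{-m(m+1)/4}$. Apply this to the basis consisting of $F_m$, $F_{-m}$ and $Q$ times a basis of $V_{m-2}$. Multiples of $Q$ do not involve $L^m$ or $(L')^m$, so the matrix is block triangular. One diagonal block is the matrix in (iii). The other is the corresponding matrix for $V_{m-2}$, which is empty if $m=1$. Hence the determinant in (iii) has absolute value
\[
D_K^{-m(m+1)/4+(m-2)(m-1)/4}=D_K^{1/2-m}.\qedhere
\]
\end{proof}

We now fix $0<\eta<1$ and choose parameters that depend only on $\eta$. Take a positive integer $r$ with $r/(r+1)>1-\eta$. For $\mm\in\Z^r$ write $|\mm|=|m_1|+\cdots+|m_r|$, and for a positive integer $e$ put
\[
E=\{\mm\in\Z^r:|\mm|\le e,\ |\mm|\equiv e\bmod2\},\qquad M=\#E.
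\]
The number of $\mm\in\Z^r$ with $|\mm|=i$ is asymptotic to $2^ri^{r-1}/(r-1)!$ as $i\to\infty$. So the mean of $|\mm|$ over $E$ is asymptotic to $er/(r+1)$ as $e\to\infty$. We can therefore fix $e$ such that
\begin{equation}\label{eq:e}
\frac1M\sum_{\mm\in E}|\mm|>(1-\eta)e+\frac r2.
\end{equation}
Finally, we fix an integer $s>2M$ such that
\begin{equation}\label{eq:s}
M(s/2)^{-1/M}<\eta/M.
\end{equation}

For the rest of this section, $\bp=(p_0,\ldots,p_s)$ is a fixed tuple of distinct odd primes with $q_j\le X^{1-\eta}$ for all $j$, and $\mathscr K$ is the set of $K\in S_X$ in which $\bp$ is aligned. We must show that $\#\mathscr K\ll_\eta X^\eta$. We may assume that $\mathscr K$ is non-empty and that $X$ is large in terms of $\eta$.

\begin{lemma}\label{lem:det}
Let $K_1,\ldots,K_r\in\mathscr K$, not necessarily distinct, and write $\bt_{K_i}=(t_{i1},\ldots,t_{is})$. For every $J\subset\{1,\ldots,s\}$ with $\#J=M$, the determinant
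\[
\Phi_J=\det\big(t_{1j}^{m_1}\cdots t_{rj}^{m_r}\big)_{j\in J,\ \mm\in E}
\]
vanishes.
\end{lemma}

\begin{proof}
Let $g_{i,m}$ be the Laurent polynomials that Lemma \ref{lem:laurent} attaches to $K_i$. For $\mm\in E$, put
\[
G_\mm=g_{1,m_1}(T_1)\cdots g_{r,m_r}(T_r).
\]
By (i), $G_\mm$ is a linear combination of monomials $T_1^{n_1}\cdots T_r^{n_r}$ with $\mathbf n\in E$ and $|n_i|\le|m_i|$ for all $i$. Let $C$ be the $M\times M$ matrix of the coefficients of the $G_\mm$.

Group the indices $\mm$ according to the vector $(|m_1|,\ldots,|m_r|)$, and order the groups by $|\mm|$. Then $C$ is block triangular. If $(a_1,\ldots,a_r)$ is such a vector and has $w$ non-zero entries, its diagonal block has size $2^w$ and is the Kronecker product of $w$ matrices as in (iii). The determinant of this block has absolute value
\[
\prod_{i:\,a_i\ne0}D_{K_i}^{(1/2-a_i)2^{w-1}}.
\]
All these exponents are negative and $D_{K_i}\ge X$. Hence
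\begin{equation}\label{eq:C}
0<|\det C|=\prod_{\mm\in E}\ \prod_{i:\,m_i\ne0}D_{K_i}^{\frac14-\frac{|m_i|}2}\le X^{\frac{rM}4-\frac12\sum_{\mm\in E}|\mm|}.
\end{equation}

Since $e-|\mm|$ is even and non-negative, (ii) shows that
\[
q_j^{e/2}G_\mm(t_{1j},\ldots,t_{rj})=q_j^{(e-|\mm|)/2}\prod_{i=1}^rq_j^{|m_i|/2}g_{i,m_i}(t_{ij})
\]
is an integer. The determinant of these integers, for $j\in J$ and $\mm\in E$, equals
\[
\Phi_J\cdot\det C\cdot\prod_{j\in J}q_j^{e/2}.
\]
We have $|\Phi_J|\le M!\,2^{eM}$ by \eqref{eq:aligned}. So, by \eqref{eq:C}, this integer has absolute value at most
\[
M!\,2^{eM}X^{\frac M2\left((1-\eta)e+\frac r2\right)-\frac12\sum_{\mm\in E}|\mm|}.
\]
The exponent of $X$ is negative by \eqref{eq:e}. As $X$ is large, the integer is $0$, and hence $\Phi_J=0$.
\end{proof}

\begin{corollary}\label{cor:relation}
For every $J\subset\{1,\ldots,s\}$ with $\#J=M$, there is a non-zero Laurent polynomial $\phi_J$ in the variables $T_j$ $(j\in J)$, with all exponents in $[-e,e]$, that vanishes at $\bt_K$ for all $K\in\mathscr K$.
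\end{corollary}

\begin{proof}
Let $U$ be the complex vector space of all Laurent polynomials in these variables with exponents in $[-e,e]$. If we regard the $t_{ij}$ as indeterminates, then $\Phi_J$ is an element of $U^{\otimes r}$. It is non-zero, because the $M!$ terms of its expansion are distinct monomials. By Lemma \ref{lem:det}, it lies in the kernel of the $r$-th tensor power of the evaluation map $U\to\C^{\mathscr K}$. So the evaluation map itself is not injective.
\end{proof}

\subsection{A variety of bounded dimension}
To pass to integer points, put $\nu=s(s+1)/2$ and $T_0=1$. Define $\pi:(\C^*)^s\to\C^\nu$ by the coordinates
\[
x_{ij}=\sqrt{q_iq_j}\,\Big(\frac{T_i}{T_j}+\frac{T_j}{T_i}\Big)\qquad(0\le i<j\le s).
\]
For $K\in\mathscr K$, put $\mathbf x_K=\pi(\bt_K)$. Its coordinates are the traces of the numbers $\alpha_i\alpha_j'/q_0$, which lie in $\OK$ by \eqref{eq:aligned}. Thus
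\begin{equation}\label{eq:height}
\mathbf x_K\in\Z^\nu\cap[-5X,5X]^\nu.
\end{equation}

The functions $T_j^{\pm1}$ are the roots of $T^2-(q_0q_j)^{-1/2}x_{0j}T+1$. So they are integral over $\C[x_{01},\ldots,x_{0s}]$, and the same then holds for all the $x_{ij}$. In particular, $\pi$ is a finite morphism, and its image $Y$ is closed and irreducible. After rescaling the coordinates, $Y$ depends only on $s$, so $\deg Y\ll_\eta1$.

The point $\pi(\bt)$ determines the numbers $t_j+t_j^{-1}$, as well as all the products
\[
(t_i-t_i^{-1})(t_j-t_j^{-1})=(t_i+t_i^{-1})(t_j+t_j^{-1})-2(t_i/t_j+t_j/t_i).
\]
It therefore determines the vector $(t_j-t_j^{-1})_j$ up to sign. So the fibres of $\pi$ are the sets $\{\bt,\bt^{-1}\}$.

Below, subvarieties are closed subvarieties over $\C$, and their degree is that of their projective closure.

\begin{lemma}\label{lem:dim}
The points $\mathbf x_K$, $K\in\mathscr K$, lie on $O_\eta(1)$ irreducible subvarieties of $Y$, each of dimension less than $M$ and of degree $O_\eta(1)$.
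\end{lemma}

\begin{proof}
Multiply together the $2^M$ Laurent polynomials obtained from $\phi_J$ by inverting a subset of its variables. The product is non-zero and invariant under each substitution $T_j\mapsto T_j^{-1}$. It is therefore a non-zero polynomial $\psi_J$ in the $x_{0j}$ with $j\in J$, of degree $O_\eta(1)$, and it vanishes at all the $\mathbf x_K$.

By B\'ezout's inequality, the set of common zeros on $Y$ of all the $\psi_J$ has $O_\eta(1)$ irreducible components, each of degree $O_\eta(1)$. The function field of a component is algebraic over the subfield generated by $x_{01},\ldots,x_{0s}$, and any $M$ of these functions are algebraically dependent. So the component has dimension less than $M$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $Z\subset Y$ be an irreducible subvariety with $\deg Z<s/2$. Then $\mathbf x_K\in Z$ for at most one $K\in\mathscr K$.
\end{lemma}

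\begin{proof}
As $\pi$ is finite, some irreducible component $\tilde Z$ of $\pi^{-1}(Z)$ maps onto $Z$. By the description of the fibres, $\pi^{-1}(Z)=\tilde Z\cup\tilde Z^{-1}$ and $[\C(\tilde Z):\C(Z)]\le2$.

We claim that some monomial $T_1^{c_1}\cdots T_s^{c_s}$ with $(c_1,\ldots,c_s)\in\Z^s\smallsetminus\{0\}$ is constant on $\tilde Z$. This is clear if $Z$ is a point, so suppose that $n=\dim Z\ge1$. Let $W$ be the normalisation of the projective closure of $Z$ in the field $\C(\tilde Z)$. It is a normal projective variety with a finite morphism to $\mathbb P^\nu$. The pull-back $H$ of the hyperplane at infinity is an ample effective divisor on $W$, and $H^n\le2\deg Z<s$. Each irreducible component $\Gamma$ of $H$ satisfies $H^{n-1}\cdot\Gamma\ge1$, so $H$ has fewer than $s$ components.

Both $T_j$ and $T_j^{-1}$ are integral over the coordinate ring of $Z$. So the divisor of $T_j$ on $W$ is supported on $H$. It follows that the divisors of $T_1,\ldots,T_s$ are linearly dependent over $\Z$. The corresponding monomial has no zeros or poles on $W$, and hence equals a constant $\lambda\in\C^*$. This proves the claim.

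If $\mathbf x_K\in Z$, then $\bt_K$ or $\bt_K^{-1}$ lies on $\tilde Z$. So $t_1^{2c_1}\cdots t_s^{2c_s}=\lambda^{\pm2}$, and Lemma \ref{lem:generate} gives $K=\Q(\lambda^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
For subvarieties of large degree we use the following result of Broberg \cite{Bro}; see also \cite[Theorem 2.6]{ELV}.

\begin{theorem}[Broberg]\label{thm:broberg}
Let $V\subset\mathbb P^\nu$ be an irreducible subvariety defined over $\Q$, of dimension $n\ge1$ and degree $d$. Let $B\ge1$ and $\eps>0$. Then the rational points of $V$ of height at most $B$ lie on $O_{\nu,d,\eps}(B^{(n+1)d^{-1/n}+\eps})$ hypersurfaces of degree $O_{\nu,d,\eps}(1)$, none of which contains $V$.
\end{theorem}

We show by induction on $n$ that every irreducible subvariety $Z\subset Y$ of dimension $n<M$ and degree $d$ satisfies
\begin{equation}\label{eq:induction}
\#\{K\in\mathscr K:\mathbf x_K\in Z\}\ll_{\eta,d}X^{n\eta/M}.
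\end{equation}
If $d<s/2$, this follows from Lemma \ref{lem:degree}, and that covers the case $n=0$. So let $n\ge1$ and $d\ge s/2$.

If $Z$ is not defined over $\Q$, choose an automorphism $\tau$ of $\C$ with $Z^\tau\ne Z$. The rational points of $Z$ lie on $Z\cap Z^\tau$. The components of this intersection have dimension less than $n$, and their degrees add up to at most $d^2$. So \eqref{eq:induction} follows from the induction hypothesis.

If $Z$ is defined over $\Q$, we apply Theorem \ref{thm:broberg} to its projective closure, with $B=5X$ as permitted by \eqref{eq:height}. By \eqref{eq:s},
\[
(n+1)d^{-1/n}\le M(s/2)^{-1/M}<\eta/M.
\]
Hence the points $\mathbf x_K\in Z$ lie on $O_{\eta,d}(X^{\eta/M})$ irreducible subvarieties of $Z$ of dimension less than $n$ and degree $O_{\eta,d}(1)$. Again \eqref{eq:induction} follows from the induction hypothesis.

Lemma \ref{lem:dim} and \eqref{eq:induction} together give $\#\mathscr K\ll_\eta X^\eta$. \qed

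\section{Bounding the number of fields with large torsion}\label{sec:large}

Define the convex functions
\[
f_1(\delta)=\max\big\{\tfrac12+\delta,\ (\ell+1)\delta-\tfrac12\big\},\qquad f_2(\delta)=\max\{0,\ (2\ell+2)\delta-1\}.
\]

\begin{proposition}\label{prop:B1}
For $\ell\ge2$, $0\le\delta\le1/2$ and $\eps>0$, we have
\[
\#\B(X;\delta)\ll X^{\min\{1,\,f_1(\delta),\,f_2(\delta)\}+\eps}.
\]
\end{proposition}

\begin{proof}
The exponent $1$ is trivial. The other two follow from Proposition \ref{prop:reduce} with $s=1$ and $s=2$, together with Lemma \ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:B2}
Let $0<\eta<1$, and let $s=s(\eta/2)$ be as in Proposition \ref{prop:main}. If $\ell\ge2s/\eta$, then
\[
\#\B\Big(X;\frac{1-\eta}\ell\Big)\ll X^\eta.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:reduce} with $\delta=(1-\eta)/\ell$ and $\eps=\eta/(2\ell)$. Then $P=X^{\delta+\eps}$ satisfies $P^\ell=X^{1-\eta/2}$, so $A_s(P;X)\ll X^{\eta/2}$ by Proposition \ref{prop:main}. Moreover $s(\delta+\eps)\le s/\ell\le\eta/2$.
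\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

By dyadic summation, it suffices to prove each of the theorems for the fields in $S_X$.

\subsection{Proof of Theorem \ref{thm:moments}}
Put
\[
\delta_0=\frac1{2\ell},\qquad\delta_1=\frac{1-\eta/4}{\ell},\qquad\delta_2=\frac3{2\ell+2},
\]
so that $\delta_0<\delta_1<\delta_2\le1/2$. Assume that $\ell\ge4/\eta$ and that Proposition \ref{prop:B2} applies with $\eta/4$ in place of $\eta$. Let $f$ be the function that is affine on $[\delta_0,\delta_2]$, with $f(\delta_0)=\eta$ and $f(\delta_2)=1$, and that equals $1$ on $[\delta_2,1/2]$. We claim that $\#\B(X;\delta)\ll X^{f(\delta)+\eps}$ for all $\delta\in[\delta_0,1/2]$.

This is trivial for $\delta\ge\delta_2$. For $\delta\le\delta_1$ it holds because $\#\B(X;\delta)\le\#\B(X;\delta_1)\ll X^{\eta/4}$.

On $[\delta_1,\delta_2]$ it suffices, by Proposition \ref{prop:B1}, to show that $f_1\le f$. Since $f_1$ is convex, we only need to check the endpoints. We have $f_1(\delta_2)=1=f(\delta_2)$. As $\delta_2-\delta_0<1/\ell$, we also have
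\[
f(\delta_1)\ge\eta+(1-\eta)\Big(\frac12-\frac\eta4\Big)\ge\frac12+\frac\eta4\ge\frac12+\frac1\ell\ge f_1(\delta_1).
\]
This proves the claim.

By \eqref{eq:EV} we may apply Lemma \ref{lem:moments} with this $\delta_0$. The maximum of $f(\delta)-k\delta$ is attained at $\delta_0$ or at $\delta_2$, so
\[
\theta=\max\Big\{\eta-\frac k{2\ell},\ 1-\frac{3k}{2\ell+2}\Big\}.
\]
This gives the stated bound. If $k\ge\ell$, then
\[
1-\frac{3k}{2\ell+2}+\frac k{2\ell}\le\frac3{2\ell+2}<\eta,
\]
so for small $\eps$ the first term of the bound is dominated by the second. \qed

\subsection{Proof of Theorem \ref{thm:except}}
A field $K\in S_X$ that violates the inequality lies in $\B(X;(1-\eta)/\ell)$. So the theorem follows from Proposition \ref{prop:B2}. \qed

\subsection{Proof of Corollary \ref{cor:thin}}
For the first bound, apply Theorem \ref{thm:except} with $\eta/2$ in place of $\eta$, and use \eqref{eq:trivial} for the $O(X^{\eta/2})$ exceptional fields. For the second, apply the first with $k=1$ and with $\min\{\eta,\rho/2\}$ in place of $\eta$, and take $\ell\ge2/\rho$. \qed

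\subsection{Proof of Theorem \ref{thm:all}}
We use Lemma \ref{lem:moments} with $\delta_0=0$. By Proposition \ref{prop:B1} we may take $f=f_2$ on $[0,\frac3{4\ell+2}]$, $f=f_1$ on $[\frac3{4\ell+2},\frac3{2\ell+2}]$, and $f=1$ on $[\frac3{2\ell+2},\frac12]$. These definitions agree at the common endpoints, and
\[
f(0)=0,\qquad f\Big(\frac3{4\ell+2}\Big)=\frac{2\ell+4}{4\ell+2},\qquad f\Big(\frac3{2\ell+2}\Big)=1.
\]
Since $f$ is convex on each of the three intervals,
\[
\theta=\max\Big\{0,\ \frac{2\ell+4-3k}{4\ell+2},\ 1-\frac{3k}{2\ell+2}\Big\},
\]
which is the first assertion. Each of these three numbers is at most $\max\{0,\,1-\frac{3k}{2\ell+4}\}$, and the second assertion follows. \qed

\end{document}
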